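\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\No}{\mathbf{No}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lc}{lc}

\title[Order types of surreal number fields]{Order types of surreal number fields: a converse to a theorem of Erd\H{o}s, Gillman and Henriksen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Gillman and Henriksen proved that an uncountable saturated real-closed field is determined by its order type, and asked whether the same holds for other real-closed fields. We settle their question for all of the fields $\No(\lambda)$ of surreal numbers of length less than an $\varepsilon$-number $\lambda$: the order type determines the field if and only if $\lambda$ is a regular cardinal with $2^{<\lambda}=\lambda$. In every other case there are many non-isomorphic real-closed fields having the same ordered additive group and the same ordered multiplicative group as $\No(\lambda)$. In particular, $\No(\omega_1)$ is determined by its order type if and only if the continuum hypothesis holds. It is further shown that the continuum hypothesis is equivalent to the assertion that every ordered field that is a $\beta_1$-set is a $\beta_1$-field, which settles the counterpart for fields of a question of Dales and Woodin.
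\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

J. H. Conway's ordered field $\No$ of \emph{surreal numbers} \cite{CO} is built in stages. If the construction is stopped at an ordinal $\lambda$, one obtains the set $\No(\lambda)$ of surreal numbers of length less than $\lambda$. Van den Dries and Ehrlich \cite{DE} showed that $\No(\lambda)$ is a field precisely when $\lambda$ is an $\varepsilon$-number, that is, when $\omega^\lambda=\lambda$, and that it is then real-closed. As an ordered set, $\No(\lambda)$ is simply a lexicographically ordered set of sequences of signs. The subject of this paper is whether that ordering alone determines the field.

The classical result in this direction is due to Erd\H{o}s, Gillman and Henriksen \cite[Theorem 2.1]{EGH}:

\medskip
\noindent\emph{For $\alpha>0$, any two real-closed fields that are $\eta_\alpha$-sets of power $\aleph_\alpha$ are isomorphic.}
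\medskip

\noindent They went on to ask whether an uncountable real-closed field is characterized by its order type \cite[5.1]{EGH}. Robinson \cite{RO} and Perovi\'c \cite{PE} showed that in general it is not, and Esterle \cite{ES} showed that if the continuum hypothesis (CH) fails, there are non-isomorphic real-closed $\eta_1$-fields of power $2^{\aleph_0}$. To our knowledge, the question has remained open for the smallest real-closed $\eta_1$-field, namely $\No(\omega_1)$.

For that field there is evidence in favor of a positive answer without CH. An ordered set is \emph{short} if it contains no increasing or decreasing sequence of length $\omega_1$. An ordered set (ordered abelian group; ordered field) is \emph{moderate} if it is the union of a chain of short subsets (subgroups; subfields). This is the terminology of \cite{AP}; Dales and Woodin \cite{DW} speak of $\beta_1$-sets, $\beta_1$-groups and $\beta_1$-fields. Esterle proved the following in ZFC (see \cite[1.15, 1.48, 2.33]{DW} and \cite[\S\S1, 2]{AP}):

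\medskip
\noindent\emph{Up to isomorphism, $\No(\omega_1)$ is the only moderate $\eta_1$-set, the only moderate divisible abelian $\eta_1$-group, and the only moderate real-closed $\eta_1$-field.}
\medskip

\noindent Aschenbrenner and Pynn-Coates \cite{AP} have recently obtained analogous characterizations of $\No(\omega_1)$ as an exponential field and as a differential field. In each of these theorems the members of the chain must be closed under the operations, and one would like to know whether that requirement is needed. The first open question of Dales and Woodin, as recorded in \cite[\S2]{AP}, asks whether an ordered abelian group that is moderate as a set is moderate as a group. We answer the corresponding question for fields, which for real-closed $\eta_1$-fields is exactly the question of Erd\H{o}s, Gillman and Henriksen for $\No(\omega_1)$:

\medskip
\noindent\emph{Every ordered field that is moderate as a set is moderate as a field if and only if CH holds.}
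\medskip

\noindent Our counterexamples have moderate additive and multiplicative groups. Thus they do not bear on the question for groups, and they show that the obstruction lies in the interaction of the two operations. The same construction applies at every $\varepsilon$-number, and yields our main result:

\medskip
\noindent\emph{The real-closed field $\No(\lambda)$ is determined by its order type if and only if $\lambda$ is a regular cardinal with $2^{<\lambda}=\lambda$. If it is not so determined, then it is not determined by its ordered additive and multiplicative groups either.}
\medskip

The idea is to adjoin to $\No(\lambda)$ generic points of lines that are defined only over its completion, and to let these lines cluster. Three nearly collinear points have a very small nonzero determinant, and so cannot lie together in a small subfield. On the other hand, two generic points of a generic line satisfy no algebraic relation, and for this reason neither group detects the clustering.

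The preliminaries occupy \S\S2--4. In \S5 we construct the fields, in \S6 we identify their ordered groups, and in \S7 we show that they are isomorphic neither to $\No(\lambda)$ nor to one another. The results stated above are deduced in \S8, and \S9 contains two open questions. Since all of the structures we consider are sets, we work in ZFC.

\section{Preliminaries I: The fields $\No(\lambda)$ and their completions}

We use the basic theory of surreal numbers as presented in \cite{GO}. A surreal number $x$ is a sequence of signs of ordinal length $\ell(x)$, and $|x|\le \ell(x)$. If $A<B$ are subsets of $\No(\beta)$, the simplest number $\{A\,|\,B\}$ between them has length at most $\beta$. Every surreal number has a unique \emph{normal form} $\sum_{\xi<\beta}r_\xi\omega^{y_\xi}$, with nonzero real coefficients and strictly decreasing surreal exponents. Every such expression is a normal form, and normal forms are added, multiplied and ordered as Hahn series.

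\begin{proposition}[{\cite[Proposition 4.7]{DE}}]\label{P:DE}
Let $\lambda$ be an $\varepsilon$-number. Then $\No(\lambda)$ is a real-closed field. It consists of the surreal numbers whose normal forms have length less than $\lambda$ and have all their exponents in $\No(\beta)$ for some $\beta<\lambda$.
\end{proposition}

Henceforth $\lambda$ is an $\varepsilon$-number, and
\[
F=\No(\lambda),\qquad \theta=\cf\lambda,\qquad \mu=|F|=\sup_{\beta<\lambda}2^{|\beta|}.
\]
The ordinals below $\lambda$ are cofinal in $F$, so $F$ has cofinality $\theta$. We call an ordered set \emph{$\theta$-saturated} if it has an element strictly between any two subsets $A<B$ of power less than $\theta$. For $\theta=\aleph_\alpha$ these are the $\eta_\alpha$-sets.

\begin{lemma}\label{L:card}
$F$ is $\theta$-saturated and $\mu^{<\theta}=\mu$. If $\lambda$ is a regular cardinal with $2^{<\lambda}=\lambda$, then $\mu=\theta$; otherwise $\mu>\theta$.
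\end{lemma}

\begin{proof}
A subset of $F$ of power less than $\theta$ lies in $\No(\beta)$ for some $\beta<\lambda$, which gives saturation. Likewise, a sequence in $F$ of length less than $\theta$ is a sequence in $\No(\beta)$ of length at most $\beta$, for some infinite $\beta<\lambda$. For each $\beta$ there are $2^{|\beta|}\le\mu$ of these, so $\mu^{<\theta}=\mu$. Finally, if $\theta<\lambda$ then $\mu\ge 2^\theta>\theta$, and if $\theta=\lambda$ then $\mu=2^{<\lambda}\ge\lambda$.
\end{proof}

Fix a strictly increasing continuous sequence $(\tau_\alpha)_{\alpha<\theta}$ of nonzero limit ordinals that is cofinal in $\lambda$, and put
\[
\Gamma_\alpha=\{y\in F: |y|<\omega^\beta\text{ for some ordinal }\beta<\tau_\alpha\}.
\]
These are among the initial convex subgroups of $F$ described by Ehrlich and Kaplan \cite{EK}. They form a strictly increasing continuous chain with union $F$.

Let $H$ be the set of surreal numbers all of whose exponents lie in $F$. It is a Hahn field with real coefficients and a divisible group of exponents, and hence is real-closed \cite{ML}. Moreover, $F$ is cofinal in $H$. For $\alpha<\theta$ let
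\begin{align*}
H_\alpha&=\{x\in H:\text{every exponent of $x$ lies in }\Gamma_\alpha\},\\
M_\alpha&=\{x\in H:\text{every exponent of $x$ lies below }\Gamma_\alpha\},\\
O_\alpha&=H_\alpha\oplus M_\alpha,\qquad F_\alpha=F\cap H_\alpha .
\end{align*}
Then $H_\alpha$ is a field, $O_\alpha$ is a convex subring of $H$ with maximal ideal $M_\alpha$, and the projection $\res_\alpha:O_\alpha\to H_\alpha$ is a ring homomorphism. The $O_\alpha$ increase and have union $H$. The $M_\alpha$ decrease, satisfy $M_\alpha=\bigcap_{\beta<\alpha}M_\beta$ at limit ordinals $\alpha$, and form a base of neighborhoods of $0$ in the order topology of $H$. The element $\omega^{-\omega^{\tau_\alpha}}$ of $F$ lies in $M_\alpha\setminus M_{\alpha+1}$. By Proposition \ref{P:DE}, $F=\bigcup_{\alpha<\theta}F_\alpha$. Thus \emph{$F$ is the union of a chain of subfields that are bounded in $F$}.

Let $\wF$ be the closure of $F$ in $H$, which is a subfield of $H$. The first part of the next lemma is an instance of a theorem of Scott \cite{SC}.

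\begin{lemma}\label{L:closure}
$\wF$ is real-closed, and every field $L$ with $F\subseteq L\subseteq\wF$ is $\theta$-saturated.
\end{lemma}

\begin{proof}
Let $x\in H$ be algebraic over $\wF$. Its minimal polynomial takes opposite signs at the endpoints of every sufficiently small interval about $x$. For each such interval the same is true of some nearby polynomial over $F$. The latter has a zero in the interval, and that zero lies in $F$. Hence $x\in\wF$, and so $\wF$ is real-closed.

Let $A<B$ be subsets of $L$ of power less than $\theta$. Choose $\alpha$ such that no difference $b-a$ with $a\in A$ and $b\in B$ lies in $M_\alpha$. Replace each $a\in A$ by a larger element of $F$, and each $b\in B$ by a smaller element of $F$, in the same coset of $M_\alpha$. The resulting sets satisfy $A'<B'$, and any element of $F$ between them lies between $A$ and $B$.
\end{proof}

\section{Preliminaries II: Ladders}

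For stationary sets, Fodor's lemma and Solovay's partition theorem we refer to \cite[Chapter 8]{JE}. We also need the following theorem of Shelah on the approachability ideal (see also \cite[\S3]{EI}).

\begin{proposition}[{\cite[\S1]{SH2}}]\label{P:Sh}
Let $\theta$ and $\chi$ be regular cardinals with $\theta^+<\chi$. There are a stationary set $S\subseteq\chi$ and a sequence $(u_\xi)_{\xi<\chi}$ of subsets of $\chi$ such that each $\delta\in S$ has a cofinal subset of order type $\theta$ all of whose proper initial segments belong to $\{u_\xi:\xi<\delta\}$.
\end{proposition}

\begin{lemma}\label{L:ladder}
Let $\chi$ be a regular cardinal with $\theta<\chi\le\mu$, and suppose that $\chi=\mu$ or $\chi>\theta^+$. There are a stationary set $S\subseteq\chi$, strictly increasing cofinal maps $f_\delta:\theta\to\delta$ for $\delta\in S$, and a sequence $(\nu_\xi)_{\xi<\chi}$ such that
\begin{equation}\label{E:ladder}
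f_\delta\rest\alpha\in\{\nu_\xi:\xi<\delta\}\qquad\text{for all $\delta\in S$ and $\alpha<\theta$.}
\end{equation}
\end{lemma}

\begin{proof}
If $\chi>\theta^+$, use Proposition \ref{P:Sh} and identify each set of ordinals with its increasing enumeration. If $\chi=\mu$, then by Lemma \ref{L:card} we may let $(\nu_\xi)_{\xi<\chi}$ list all sequences in $\chi$ of length less than $\theta$. Let $S$ be the set of all $\delta<\chi$ for which a suitable $f_\delta$ exists. Given a closed unbounded set $C\subseteq\chi$, define $f:\theta\to C$ recursively so that $f(\alpha)$ exceeds all earlier values and also some $\xi$ with $\nu_\xi=f\rest\alpha$. The supremum of the values of $f$ lies in $C\cap S$.
\end{proof}

Since the main construction needs only one such $\chi$, Proposition \ref{P:Sh} can be dispensed with there unless $\mu$ is singular.

\section{Preliminaries III: Ordered vector spaces and separation of variables}

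Our next lemma recognizes an ordered vector space from a chain of discrete subspaces. It plays the role of Esterle's theorem for groups, and its proof begins with the maximal chain argument from Kulikov's criterion for direct sums of cyclic groups (see \cite[\S17]{FU}).

Let $V$ be an ordered vector space over $k=\bQ$ or $k=\bR$. Let $(V_\alpha)_{\alpha<\theta}$ be a strictly decreasing chain of convex subspaces with intersection $0$, such that $V_\alpha=\bigcap_{\beta<\alpha}V_\beta$ at limit ordinals $\alpha$. We write $V^\sharp$ for the lexicographically ordered space of those elements of
\[
V/V_0\times\prod_{\alpha<\theta}V_\alpha/V_{\alpha+1}
\]
whose coordinates vanish from some $\alpha<\theta$ on.

\begin{lemma}\label{L:iso}
Let $W$ be a $\theta$-saturated subspace of $V$ with $W+V_\alpha=V$ for all $\alpha$. Suppose $W$ is the union of an increasing chain $(D_\alpha)_{\alpha<\theta}$ of subspaces with $D_\alpha\cap V_{\alpha+1}=0$. Then $W\cong V^\sharp$ as ordered vector spaces.
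\end{lemma}

\begin{proof}
Consider the increasing chains $(C_\alpha)_{\alpha<\theta}$ of subspaces with union $W$ such that $C_\alpha\cap V_\alpha=0$ for all $\alpha$. One such chain is given by $C_\alpha=\sum_{\beta<\alpha}D_\beta$. By Zorn's lemma, we may take $(C_\alpha)$ to be maximal under termwise inclusion.

We claim that $V=C_\alpha\oplus V_\alpha$ for all $\alpha$. Otherwise there is an $x\in W\setminus(C_\alpha+V_\alpha)$. Let $\beta>\alpha$ be least with $x\in C_\beta+V_\alpha$, and take $x'\in C_\beta$ with $x-x'\in V_\alpha$. For $\alpha\le\gamma<\beta$ we have $x'\notin C_\gamma+V_\alpha$, and hence $x'\notin C_\gamma+V_\gamma$. Replacing $C_\gamma$ by $C_\gamma+kx'$ for these $\gamma$ therefore gives a larger chain of the same kind, a contradiction.

Let $\pi_\alpha:W\to C_\alpha$ be the projection along $V_\alpha$, and define the linear map
\[
\Phi(x)=\bigl(x+V_0,\ (x-\pi_\alpha x+V_{\alpha+1})_{\alpha<\theta}\bigr).
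\]
Since $\pi_\alpha x=x$ for large $\alpha$, it takes values in $V^\sharp$. Let $x>0$. If $x\notin V_0$, the first coordinate of $\Phi(x)$ is positive. Otherwise $x\in V_\alpha\setminus V_{\alpha+1}$ for some $\alpha$. Then $\pi_\beta x=0$ for $\beta\le\alpha$, and the first nonzero coordinate of $\Phi(x)$ is $x+V_{\alpha+1}>0$. Thus $\Phi$ is an order embedding.

For surjectivity, take $(u,(u_\alpha))\in V^\sharp$ with $u_\alpha=0$ for $\alpha\ge\gamma$. We define $z_\alpha\in C_\alpha$ for $\alpha\le\gamma$ so that $z_\alpha-z_\beta\in V_\beta$ whenever $\beta<\alpha$. Let $z_0\in C_0$ represent $u$. Let $z_{\alpha+1}=z_\alpha+w_\alpha$, where $w_\alpha\in C_{\alpha+1}\cap V_\alpha$ represents $u_\alpha$. At a limit ordinal $\alpha$, choose positive elements $e_\beta\in W\cap V_\beta\setminus V_{\beta+1}$ for $\beta<\alpha$. Then
\[
\{z_{\beta+1}-e_\beta:\beta<\alpha\}<\{z_{\beta+1}+e_\beta:\beta<\alpha\},
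\]
so some $z\in W$ lies between these sets. It satisfies $z-z_\beta\in V_\beta$ for all $\beta<\alpha$, and we put $z_\alpha=\pi_\alpha z$. Now $\pi_\alpha z_\gamma=z_\alpha$ for $\alpha\le\gamma$, whence $\Phi(z_\gamma)=(u,(u_\alpha))$.
\end{proof}

The last preliminary is purely algebraic. Let $E$ be a field of characteristic $0$, let $s$ be a finite set, and let $a_\delta,b_\delta$ $(\delta\in s)$ be algebraically independent over $E$. Let $\Omega_s$ be an algebraic closure of the field they generate over $E$. For $t\subseteq s$, let $\Omega_t$ be the algebraic closure of $E(a_\delta,b_\delta:\delta\in t)$ in $\Omega_s$. We abbreviate $s\setminus\{\delta\}$ to $s-\delta$.

The partial derivatives $\partial_{\delta,0}=\partial/\partial a_\delta$ and $\partial_{\delta,1}=\partial/\partial b_\delta$ extend uniquely to $\Omega_s$. All of these derivations commute, and the common kernel of $\partial_{\delta,0}$ and $\partial_{\delta,1}$ is $\Omega_{s-\delta}$. For nonempty $t\subseteq s$ and $e:t\to\{0,1\}$, put $\partial^e=\prod_{\delta\in t}\partial_{\delta,e(\delta)}$. For $x\ne0$, let $\partial^e\log x$ be the result of applying all but one of the factors of $\partial^e$ to $\partial x/x$, where $\partial$ is the remaining factor. This does not depend on the choice of $\partial$, and $x\mapsto\partial^e\log x$ carries products to sums.

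\begin{lemma}\label{L:sep}
Let $t\subseteq s$ be nonempty and let $x\in\Omega_s$.

\noindent{\rm(i)} If $\partial^ex=0$ for all $e:t\to\{0,1\}$, then $x\in\sum_{\delta\in t}\Omega_{s-\delta}$.

\noindent{\rm(ii)} If $x\neq 0$ and $\partial^e\log x=0$ for all $e:t\to\{0,1\}$, then $x\in\prod_{\delta\in t}\Omega_{s-\delta}^\times$.
\end{lemma}

\begin{proof}
We use induction on $|t|$. The case $|t|=1$ is the statement about common kernels. Let $|t|>1$ and fix $\delta\in t$. The Hahn field with coefficients in $\Omega_{s-\delta}$ and monomials $a_\delta^qb_\delta^r$, where $(q,r)\in\bQ^2$ is ordered lexicographically, is algebraically closed \cite{ML}. So we may regard $\Omega_s$ as a subfield of it. Write $\ct(y)$ for the constant term and $\lc(y)$ for the leading coefficient of a series $y$; both lie in $\Omega_{s-\delta}$.

Let $\partial=\partial_{\gamma,j}$ with $\gamma\ne\delta$. Applying $\partial$ to the coefficients gives a derivation of the Hahn field. It agrees with $\partial$ on $\Omega_{s-\delta}(a_\delta,b_\delta)$, and hence on $\Omega_s$. Consequently, for $y\in\Omega_s$,
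\[
\ct(\partial y)=\partial\ct(y),\qquad\text{and}\qquad \ct(\partial y/y)=\partial\lc(y)/\lc(y)\quad\text{if }y\ne0.
\]
For the second identity, write $y$ as the product of $\lc(y)$, a monomial, and $1+\epsilon$ with $\epsilon$ of positive valuation, and note that $\partial\epsilon/(1+\epsilon)$ has no constant term.

Now let $e:t-\delta\to\{0,1\}$. In case (i), $\partial^ex$ is annihilated by $\partial_{\delta,0}$ and $\partial_{\delta,1}$, so it lies in $\Omega_{s-\delta}$. Therefore $\partial^ex=\ct(\partial^ex)=\partial^e\ct(x)$, and the induction hypothesis applies to $x-\ct(x)$ and $t-\delta$. In case (ii) we obtain $\partial^e\log x=\partial^e\log\lc(x)$ in the same way, and the induction hypothesis applies to $x/\lc(x)$.
\end{proof}

\section{Dense real-closed extensions of $\No(\lambda)$}

In \S\S5--7 we assume $\mu>\theta$, and we fix $\chi$, $S$, $(f_\delta)$ and $(\nu_\xi)$ as in Lemma \ref{L:ladder}. For $\alpha<\theta$ put $T_\alpha=\{f_\delta\rest\alpha:\delta\in S\}$. The sets $S$ and $T_\alpha$ have power at most $\mu$, while every open interval of $F$ has power $\mu$.

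Choose distinct $z_\delta\in F$ with $0<z_\delta<1$ for $\delta\in S$, and put $a_\delta=\omega^{\omega^{z_\delta}}$. The $a_\delta$ lie in $F_0$. They are algebraically independent over $\bR$, since their exponents are linearly independent over $\bQ$.

Next, for each $\alpha<\theta$ choose elements $z_\nu,z'_\nu$ $(\nu\in T_\alpha)$ of $F$, all distinct and all strictly between $\tau_\alpha$ and $\tau_\alpha+1$. Put
\[
p_\nu=\omega^{-\omega^{z_\nu}},\qquad q_\nu=\omega^{-\omega^{z'_\nu}},\qquad
P_\nu=\sum_{\beta\le\alpha}p_{\nu\rest\beta},\qquad Q_\nu=\sum_{\beta\le\alpha}q_{\nu\rest\beta}.
\]
The exponents of the $p_\nu$ and $q_\nu$ $(\nu\in T_\alpha)$ lie in $\Gamma_{\alpha+1}$, lie below $\Gamma_\alpha$, and are linearly independent over $\bQ$ modulo $\Gamma_\alpha$. So these monomials are algebraically independent over $H_\alpha$. The sums $P_\nu$ and $Q_\nu$ are normal forms with fewer than $\theta$ terms, so they belong to $F_{\alpha+1}$ by Proposition \ref{P:DE}. Since $P_\nu-p_\nu$ and $Q_\nu-q_\nu$ lie in $H_\alpha$,
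\begin{equation}\label{E:PQ}
\text{the $P_\nu,Q_\nu$ $(\nu\in T_\alpha)$ are algebraically independent over $H_\alpha$.}
\end{equation}

Finally, for $\delta\in S$ define $b_\delta\in H$ by
\[
b_\delta=\sum_{\alpha<\theta}p_{f_\delta\rest\alpha}+a_\delta\sum_{\alpha<\theta}q_{f_\delta\rest\alpha}.
\]
For every $\alpha<\theta$ we have
\begin{equation}\label{E:line}
b_\delta-P_{f_\delta\rest\alpha}-a_\delta Q_{f_\delta\rest\alpha}\in M_{\alpha+1}.
\end{equation}
In particular $b_\delta\in\wF$. For $X\subseteq S$, let $L_X$ be the relative algebraic closure of $F(b_\delta:\delta\in X)$ in $\wF$. By Lemma \ref{L:closure}, $L_X$ is a $\theta$-saturated real-closed field. It has power $\mu$ and cofinality $\theta$, and $L_\varnothing=F$.

Call a finite set $s\subseteq S$ \emph{$\alpha$-separated} if the sequences $f_\delta\rest\alpha$ $(\delta\in s)$ are distinct. Such a set is $\beta$-separated for all $\beta\ge\alpha$. Since the $f_\delta$ are distinct, every finite subset of $S$ is $\alpha$-separated for all large $\alpha<\theta$.

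It is convenient to work in the algebraically closed field $H[i]$, where $i^2=-1$. The ring $O_{\alpha+1}[i]$ is a valuation ring of $H[i]$ with maximal ideal $M_{\alpha+1}+iM_{\alpha+1}$, and $\res_{\alpha+1}$ extends to its residue map $O_{\alpha+1}[i]\to H_{\alpha+1}[i]$.

\begin{lemma}\label{L:res}
Let $s$ be $\alpha$-separated.

\noindent{\rm(i)} The $2|s|$ elements $\res_{\alpha+1}(b_\delta)$, $Q_{f_\delta\rest\alpha}$ $(\delta\in s)$ are algebraically independent over $H_\alpha$.

\noindent{\rm(ii)} The algebraic closure of $H_\alpha(b_\delta:\delta\in s)$ in $H[i]$ is contained in $O_{\alpha+1}[i]$, and $\res_{\alpha+1}$ is injective on it.

\noindent Moreover, the $b_\delta$ $(\delta\in S)$ are algebraically independent over $F$.
\end{lemma}

\begin{proof}
By \eqref{E:line}, $\res_{\alpha+1}(b_\delta)=P_{f_\delta\rest\alpha}+a_\delta Q_{f_\delta\rest\alpha}$. As $a_\delta\in H_\alpha$, (i) follows from \eqref{E:PQ}. It follows that every nonzero polynomial over $H_\alpha$, evaluated at $(b_\delta)_{\delta\in s}$, has nonzero residue and so is a unit of $O_{\alpha+1}$. This proves the last assertion, because $F\subseteq\bigcup_\alpha H_\alpha$. It also shows that $H_\alpha(b_\delta:\delta\in s)\subseteq O_{\alpha+1}$. Since valuation rings are integrally closed and homomorphisms of fields are injective, (ii) follows.
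\end{proof}

\section{The ordered groups of the fields $L_X$}

Lemma \ref{L:res} provides many discrete subfields of $L_X$. In order to apply Lemma \ref{L:iso}, we must show that they generate a discrete \emph{subgroup}. This is not automatic; compare the example in \cite[\S2]{AP} of two short subfields whose sum is not short.

By recursion, choose an increasing chain $(B_\alpha)_{\alpha<\theta}$ such that $B_\alpha$ is a transcendence basis of $F_\alpha$ over $\bR(a_\delta:\delta\in S)$, and put $E_\alpha=\bR(B_\alpha)$. By Lemma \ref{L:res}, the $a_\delta,b_\delta$ $(\delta\in S)$ are algebraically independent over $E_\alpha$. For finite $s\subseteq S$, let $\Omega_{\alpha,s}$ be the algebraic closure of $E_\alpha(a_\delta,b_\delta:\delta\in s)$ in $H[i]$. If $s$ is $\alpha$-separated, then $\Omega_{\alpha,s}$ is a subfield of the field in Lemma \ref{L:res}(ii).

\begin{proposition}\label{P:key}
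Let $\mathcal S$ be a finite family of $\alpha$-separated sets, and let $x_s\in\Omega_{\alpha,s}$ for $s\in\mathcal S$.

\noindent{\rm(i)} If $\res_{\alpha+1}\bigl(\sum_s x_s\bigr)=0$, then $\sum_s x_s=0$.

\noindent{\rm(ii)} If $\res_{\alpha+1}\bigl(\prod_s x_s\bigr)=1$, then $\prod_s x_s=1$.
\end{proposition}

\begin{proof}
Write $\res$ for $\res_{\alpha+1}$, $\Omega_s$ for $\Omega_{\alpha,s}$, and $Q_\delta$ for $Q_{f_\delta\rest\alpha}$. We may assume that $\mathcal S$ is nonempty and closed under subsets, and we use induction on $|\mathcal S|$. If $\mathcal S=\{\varnothing\}$, Lemma \ref{L:res}(ii) applies. Otherwise let $s\ne\varnothing$ be a maximal member of $\mathcal S$.

By \eqref{E:PQ}, the elements $a_\delta$ $(\delta\in S)$ and $P_\nu,Q_\nu$ $(\nu\in T_\alpha)$ are algebraically independent over $E_\alpha$. Let $\Lambda$ be the algebraic closure in $H[i]$ of the field they generate over $E_\alpha$. Let $\nabla_\delta$ be the partial derivative of $\Lambda$ with respect to $a_\delta$ in these variables, and put $\nabla=\prod_{\delta\in s}\nabla_\delta$.

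For $t\in\mathcal S$, the field $\res(\Omega_t)$ is algebraic over
\[
E_\alpha\bigl(a_\gamma,\ P_{f_\gamma\rest\alpha}+a_\gamma Q_\gamma:\gamma\in t\bigr).
\]
So it is contained in $\Lambda$, and $\nabla_\delta$ vanishes on it when $\delta\notin t$. Since $s$ is maximal and the $\nabla_\delta$ commute, $\nabla\res(x_t)=0$ for every $t\ne s$. Under the hypothesis of (i), it follows that $\nabla\res(x_s)=0$.

For $\delta\in s$ and $y\in\Omega_s$ we have, in the notation of \S4,
\begin{equation}\label{E:chain}
\nabla_\delta\res(y)=\res(\partial_{\delta,0}y)+Q_\delta\res(\partial_{\delta,1}y).
\end{equation}
Indeed, both sides are derivations from $\Omega_s$ to $\Lambda$ along $\res$, and they agree on $E_\alpha$ and on the $a_\gamma,b_\gamma$ $(\gamma\in s)$. Every $\nabla_\delta$ annihilates every $Q_\gamma$, so repeated use of \eqref{E:chain} gives
\begin{equation}\label{E:expand}
0=\nabla\res(x_s)=\sum_{e:s\to\{0,1\}}\Bigl(\prod_{\delta\in s}Q_\delta^{e(\delta)}\Bigr)\res(\partial^ex_s).
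\end{equation}
By Lemma \ref{L:res}(i), the $Q_\delta$ $(\delta\in s)$ are algebraically independent over $\res(\Omega_s)$. Hence $\res(\partial^ex_s)=0$, and so $\partial^ex_s=0$, for every $e$. By Lemma \ref{L:sep}(i), $x_s\in\sum_{\delta\in s}\Omega_{s-\delta}$. We may therefore absorb $x_s$ into the terms $x_{s-\delta}$ without changing the sum, and apply the induction hypothesis to $\mathcal S\setminus\{s\}$.

Under the hypothesis of (ii), all $x_t$ are nonzero. Define $\nabla\log$ as in \S4. It carries products to sums and annihilates $\res(x_t)$ for $t\ne s$, so $\nabla\log\res(x_s)=0$. Dividing \eqref{E:chain} for $y=x_s$ by $\res(x_s)$ and applying the remaining derivations, we obtain \eqref{E:expand} with $\nabla\log$ and $\partial^e\log$ in place of $\nabla$ and $\partial^e$. Hence $\partial^e\log x_s=0$ for every $e$. By Lemma \ref{L:sep}(ii), $x_s$ can be absorbed into the factors $x_{s-\delta}$, and the induction hypothesis again completes the proof.
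\end{proof}

\begin{theorem}\label{T:groups}
For every $X\subseteq S$, $L_X$ is isomorphic to $F$ as an ordered real vector space, and $L_X^{>0}$ is isomorphic to $F^{>0}$ as an ordered multiplicative group.
\end{theorem}

\begin{proof}
Every $x\in L_X$ is algebraic over $F_\alpha(b_\delta:\delta\in t)$ for some $\alpha$ and some finite $t$. So $x\in\Omega_{\alpha,s}$ for some finite $s\subseteq S$, and by increasing $\alpha$ we may assume that $s$ is $\alpha$-separated.

Take $k=\bR$, $V=\wF$, $V_\alpha=\wF\cap M_\alpha$ and $W=L_X$. Then $W$ is $\theta$-saturated, and $W+V_\alpha=V$ because $F$ is dense in $\wF$. Put
\[
D_\alpha=L_X\cap\sum\{\Omega_{\alpha,s}:s\text{ is $\alpha$-separated}\}.
\]
These form an increasing chain of real subspaces with union $L_X$, and $D_\alpha\cap V_{\alpha+1}=0$ by Proposition \ref{P:key}(i). By Lemma \ref{L:iso}, $L_X\cong V^\sharp$. Since $V^\sharp$ does not depend on $X$ and $F=L_\varnothing$, the first assertion follows.

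For the second, take $k=\bQ$, $V=\wF^{>0}$, $V_\alpha=\wF\cap(1+M_\alpha)$ and $W=L_X^{>0}$, all written multiplicatively. Again $W$ is $\theta$-saturated. Also $WV_\alpha=V$, since for $x\in V$ the neighborhood $x(1+M_\alpha)$ of $x$ meets $F$. Let $G_\alpha$ be the group generated by the groups $\Omega_{\alpha,s}^\times$ with $s$ $\alpha$-separated, and put $D_\alpha=W\cap G_\alpha$. The group $G_\alpha$ is divisible and contains all roots of unity. So it contains all roots of its elements, and $D_\alpha$ is divisible. The $D_\alpha$ form an increasing chain with union $W$, and $D_\alpha\cap V_{\alpha+1}=\{1\}$ by Proposition \ref{P:key}(ii). Lemma \ref{L:iso} now applies as before.
\end{proof}

\section{Distinguishing the fields $L_X$}

For three points $(x_j,y_j)$ of $H^2$, let $\Delta$ denote the determinant of the matrix with rows $(1,x_j,y_j)$. Subtracting multiples of the first two columns from the third shows that, for any $c,d\in H$,
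\begin{equation}\label{E:det}
\text{if $x_j\in O_{\alpha+1}$ and $y_j-c-x_jd\in M_{\alpha+1}$ for $j=1,2,3$, then $\Delta\in M_{\alpha+1}$.}
\end{equation}

\begin{theorem}\label{T:chain}
If $X\subseteq S$ is stationary, then $L_X$ is not the union of a chain of bounded subfields. In particular, $L_X$ is not isomorphic to $F$. If $\lambda$ is a regular cardinal, there is no field embedding of $L_X$ into $F$.
\end{theorem}

\begin{proof}
Suppose $L_X$ is the union of such a chain. Let $K_\alpha$ be the union of those members of the chain that are contained in $O_\alpha$. When it is nonempty, $K_\alpha$ is a subfield of $O_\alpha$, and so it contains no nonzero element of $M_{\alpha+1}$. For each $\delta\in X$ choose $\alpha(\delta)$ with $a_\delta,b_\delta\in K_{\alpha(\delta)}$.

By \eqref{E:ladder} and Fodor's lemma, there are three distinct $\delta_1,\delta_2,\delta_3\in X$ for which the sequences $f_{\delta_j}\rest\alpha(\delta_j)$ coincide. Let $\nu$ be their common value and $\alpha$ its length. The determinant $\Delta$ of the three points $(a_{\delta_j},b_{\delta_j})$ lies in $K_\alpha$. By \eqref{E:line} and \eqref{E:det}, with $c=P_\nu$ and $d=Q_\nu$, it also lies in $M_{\alpha+1}$. Thus $\Delta=0$. But $\Delta$ is a linear form in the $b_{\delta_j}$ with nonzero coefficients in $F$, contrary to Lemma \ref{L:res}. This proves the first assertion. The second follows, because field embeddings between real-closed fields preserve the order and $F=\bigcup_\alpha F_\alpha$.

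If $\lambda$ is a regular cardinal, then $F$ is the union of the subfields $\No(\rho)$, where $\rho$ ranges over the $\varepsilon$-numbers below $\lambda$. None of these contains a strictly increasing sequence of length $\lambda$. Indeed, by induction on $\beta\le\rho$, the restrictions to $\beta$ of the terms of such a sequence would be eventually constant, which is absurd for $\beta=\rho$. Since $L_X$ has cofinality $\lambda$, the preimages of the $\No(\rho)$ under an embedding would form a chain of bounded subfields with union $L_X$.
\end{proof}

The same determinant shows that $L_X$ determines $X$ up to a nonstationary set. The coding of stationary sets by ladders follows Shelah's method for constructing many non-isomorphic models \cite[Chapter VIII]{SH1}.

\begin{theorem}\label{T:many}
If $X,Y\subseteq S$ and $X\setminus Y$ is stationary, then $L_X$ and $L_Y$ are not isomorphic.
\end{theorem}

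\begin{proof}
Suppose $h:L_X\to L_Y$ is an isomorphism. Choose an elementary submodel $N$ of a sufficiently large initial segment of the universe such that $N\cap\chi$ is an ordinal $\delta\in X\setminus Y$, and such that $N$ has as elements $\theta$, $\chi$, $h$, $X$, $Y$, the ordered field $H$, and the indexed families fixed in \S2 and \S5. Then $\theta\subseteq N$. Put
\[
K=L_Y\cap N=h(L_X\cap N),\qquad a=h(a_\delta),\qquad b=h(b_\delta).
\]
Since $\delta\notin N$ and $\gamma\mapsto a_\gamma$ is injective, $a\notin K$. Every element of $L_X\cap N$ is algebraic over $F(b_\gamma:\gamma<\delta)$, whereas $b_\delta$ is not. Hence $b\notin K+aK$. We shall obtain a contradiction by showing that $b\in K+aK$.

For finite $u\subseteq Y$, let $K_{\alpha,u}$ be the relative algebraic closure of $F_\alpha(b_\gamma:\gamma\in u)$ in $L_Y$. By Lemma \ref{L:res}(ii), if $u$ is $\alpha$-separated, then $K_{\alpha,u}\subseteq O_{\alpha+1}$ and $K_{\alpha,u}\cap M_{\alpha+1}=0$.

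Choose a finite $s\subseteq Y$ such that $a$ and $b$ are algebraic over $F(b_\gamma:\gamma\in s)$. If $\gamma\in s\setminus N$, then $\gamma>\delta$ because $\delta\notin Y$. So for large $\alpha$ the sequence $f_\gamma\rest\alpha$ has a value that is at least $\delta$, and is therefore not in $N$. We may thus fix $\alpha<\theta$ such that $s$ is $\alpha$-separated, $a,b\in K_{\alpha,s}$, and $f_\gamma\rest\alpha\notin N$ for all $\gamma\in s\setminus N$. It follows that
\begin{equation}\label{E:amalg}
\text{if $u\in N$ is $\alpha$-separated and $s\cap N\subseteq u$, then $u\cup s$ is $\alpha$-separated.}
\end{equation}

By \eqref{E:ladder}, $P_{f_\delta\rest\beta}$ and $Q_{f_\delta\rest\beta}$ belong to $N$ for every $\beta<\theta$. Since $h$ is continuous, \eqref{E:line} provides $c,d\in K$ with $b-c-ad\in M_{\alpha+1}$.

By an \emph{$n$-configuration} we mean an $\alpha$-separated set $u$ with $s\cap N\subseteq u\subseteq Y$, together with $n$ points $(x_j,y_j)\in K_{\alpha,u}^2$ such that the $x_j$ are distinct and $y_j-c-x_jd\in M_{\alpha+1}$ for all $j$. All parameters of this definition lie in $N$. So if there is an $n$-configuration, there is one in $N$. By \eqref{E:amalg} and because $a\notin N$, any $n$-configuration in $N$ becomes an $(n+1)$-configuration when $u$ is replaced by $u\cup s$ and the point $(a,b)$ is added.

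Starting from the $0$-configuration $s\cap N$, we obtain in this way a $3$-configuration whose first two points lie in $K^2$ and whose third point is $(a,b)$. By \eqref{E:det}, its determinant lies in $K_{\alpha,u}\cap M_{\alpha+1}=0$. Therefore
\[
b=y_1+(a-x_1)\frac{y_2-y_1}{x_2-x_1}\in K+aK,
\]
which is the desired contradiction.
\end{proof}

\section{Fields determined by their order types}

We now drop the assumption that $\mu>\theta$ and collect the results.

\begin{theorem}\label{T:main}
For every $\varepsilon$-number $\lambda$ the following are equivalent.

\noindent{\rm(i)} $\lambda$ is a regular cardinal and $2^{<\lambda}=\lambda$.

\noindent{\rm(ii)} Every real-closed field that is order-isomorphic to $\No(\lambda)$ is isomorphic to $\No(\lambda)$.

\noindent{\rm(iii)} Every real-closed field whose ordered additive group and ordered multiplicative group of positive elements are isomorphic to those of $\No(\lambda)$ is isomorphic to $\No(\lambda)$.

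If these conditions fail, then for every regular cardinal $\chi$ with $\cf\lambda<\chi\le|\No(\lambda)|$ there are at least $2^\chi$ pairwise non-isomorphic real-closed fields satisfying the hypothesis of {\rm(iii)}.
\end{theorem}

\begin{proof}
If (i) holds, then by Lemma \ref{L:card}, $\No(\lambda)$ is a $\lambda$-saturated ordered set of uncountable power $\lambda$. So (ii) follows from the theorem of Erd\H{o}s, Gillman and Henriksen. Plainly (ii) implies (iii).

Suppose (i) fails. Then $\mu>\theta$ by Lemma \ref{L:card}. Let $\chi$ be regular with $\theta<\chi\le\mu$; for instance, $\chi=\theta^+$. If $\chi=\theta^+<\mu$, replace $\chi$ by $\theta^{++}$. Then Lemma \ref{L:ladder} applies, and so do the results of \S\S5--7. By Theorems \ref{T:groups} and \ref{T:chain}, $L_S$ is a counterexample to (iii). Finally, partition $S$ into $\chi$ stationary sets by Solovay's theorem, and let $X$ range over the $2^\chi$ unions of members of the partition. The fields $L_X$ are pairwise non-isomorphic by Theorem \ref{T:many}.
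\end{proof}

When $|\No(\lambda)|$ is regular, the number of real-closed fields with the order type of $\No(\lambda)$ is therefore, up to isomorphism, either $1$ or the largest possible value $2^{|\No(\lambda)|}$. Since $2^{<\kappa^+}=2^\kappa$, we also have

\begin{corollary}
For every infinite cardinal $\kappa$, the real-closed field $\No(\kappa^+)$ is determined by its order type if and only if $2^\kappa=\kappa^+$. In particular, $\No(\omega_1)$ is determined by its order type if and only if CH holds.
\end{corollary}

In the remaining cases no hypothesis on cardinal arithmetic is involved. For example, neither $\No(\varepsilon_0)$ nor $\No(\aleph_\omega)$ is determined by its order type. We turn next to moderate fields.

\begin{theorem}\label{T:moderate}
The following are equivalent.

\noindent{\rm(i)} The continuum hypothesis holds.

\noindent{\rm(ii)} Every ordered field that is moderate as an ordered set is moderate as an ordered field.

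\noindent{\rm(iii)} Every real-closed $\eta_1$-field whose additive group and multiplicative group of positive elements are moderate is moderate as an ordered field.
\end{theorem}

\begin{proof}
A moderate ordered set has power at most $2^{\aleph_0}$ \cite[Corollary 1.9]{AP}, and a field of power at most $\aleph_1$ is the union of a chain of countable subfields. So (i) implies (ii), and plainly (ii) implies (iii).

If CH fails, take $\lambda=\omega_1$ and form the real-closed $\eta_1$-field $L_S$. The field $\No(\omega_1)$ is moderate, being the union of the short subfields $\No(\rho)$ for countable $\varepsilon$-numbers $\rho$. By Theorem \ref{T:groups}, both groups of $L_S$ are moderate. Since $L_S$ has cofinality $\omega_1$, its short subfields are bounded. Hence $L_S$ is not moderate, by Theorem \ref{T:chain}.
\end{proof}

Ehrlich \cite[Theorem 19]{EH} showed that every real-closed field is isomorphic to an \emph{initial} subfield of $\No$, that is, a subfield containing all initial segments of the sign sequences of its members. For regular $\lambda$ and stationary $X$, Theorem \ref{T:chain} says that no copy of $L_X$ fits inside $\No(\lambda)$. One additional level of the surreal number tree is enough.

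\begin{proposition}
Each of the fields $L_X$ is an initial subfield of $\No$, and $\No(\lambda)\subseteq L_X\subseteq\No(\lambda+1)$.
\end{proposition}

\begin{proof}
Let $x\in\wF\setminus F$. For each $\alpha$, $x$ is congruent modulo $M_\alpha$ to an element of $F$. So every proper truncation of the normal form of $x$ is a truncation of an element of $F$, and lies in $F$ by Proposition \ref{P:DE}. Since $x\notin F$, the normal form has limit length. By the definition of such normal forms \cite[Chapter 5]{GO}, $x=\{A\,|\,B\}$, where the members of $A\cup B$ have the form $u+r\omega^y$ with $u$ a proper truncation of $x$, $r\in\bR$ and $y\in F$. Thus $A\cup B\subseteq F$ and $\ell(x)\le\lambda$. Finally, every set lying between $\No(\lambda)$ and $\No(\lambda+1)$ is initial.
\end{proof}

\section{Open questions}

The count in Theorem \ref{T:main} is the largest possible when $\mu=|\No(\lambda)|$ is regular, and also when $2^\mu=2^\chi$ for some $\chi<\mu$. It leaves the following case.

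\begin{question}
If $\mu$ is singular and $2^\chi<2^\mu$ for all $\chi<\mu$, are there $2^\mu$ non-isomorphic real-closed fields with the order type of $\No(\lambda)$?
\end{question}

Every ordered field of power at most $\aleph_1$ is moderate, whereas the counterexamples in Theorem \ref{T:moderate} have the power of the continuum. This suggests

\begin{question}
Does the failure of CH imply that there is an ordered field of power $\aleph_2$ that is moderate as an ordered set but not as an ordered field?
\end{question}

\end{document}
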